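\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{On exact realization of the Mandelbrot set in autonomous flows.
Minimal dimension and an obstruction for periodically driven systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit smooth autonomous system of five differential equations is
constructed, in which one complex coordinate obeys the map
$z\to\lambda-z^2$ exactly from one return to the next. The parameter
domain of bounded motion is the Mandelbrot set itself. A real-analytic
version with a single hyperbolic equilibrium is also obtained. It is
proved that dimension five is minimal. It is also proved that no
$C^\infty$ invertible map or periodically driven system of any finite
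dimension reproduces the quadratic family exactly in a smooth observable
on bounded trajectories. For smoothness $C^r$, at least $2r$ variables
would be needed.
\end{abstract}

\section{Introduction}

The basic model of complex analytic dynamics (CAD) is the quadratic map
\begin{equation}\label{map}
P(z)=\lambda-z^2,\qquad z,\lambda\in\C .
\end{equation}
The points with bounded orbits form the filled Julia set $K$, whose
boundary is the Julia set $J$. The Mandelbrot set $M$ consists of those
$\lambda$ for which $0\in K$. The parameters with an attracting cycle form
the hyperbolic components of $M$, which include the leaves of the
``Mandelbrot cactus''. Each component has one center, where the cycle
contains the critical point $0$. We use the standard facts about these
sets from \cite{Milnor,CG}.

Can a system of differential equations have this dynamics?
Beck~\cite{Beck} proposed a model with a driven charged particle. Isaeva
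and Kuznetsov~\cite{IK1} introduced a special coupling of two
period-doubling systems. They found numerically sets resembling $M$ for
coupled H\'enon maps and driven oscillators, interpreted the cactus as a
domain of synchronization, and raised the problem of autonomous flows.
The discrete-time version was implemented electronically in~\cite{IKP}.
For R\"ossler oscillators the direct method fails, and the modifications
studied numerically in~\cite{IK2} use truncation, phase coupling or
complex time. The alternately excited oscillators of~\cite{IKO} reduce
to~(\ref{map}) approximately, and the fine structure of $M$ is reported
there to be destroyed. The basic difficulty is that a Poincar\'e map is a
diffeomorphism, whereas $P$ has a critical point.

In the present work the problem is solved with no approximation. Let us
make this precise. A cross-section $\Sigma$ of a flow is a hypersurface
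transversal to it and closed as a subset of the phase space. The return
map $F$ is defined on an open part of $\Sigma$ and is injective. Put
$D=\{|z|\le3\}$. We say that the flow \emph{realizes} $P$ if there are a
compact set $Q\subset\Sigma$, a continuous choice of initial state
$\sigma:D\to Q$ and a continuous observable $\zeta:Q\to\C$ such that $F$
is defined wherever $\zeta\ne0$, and
\begin{equation}\label{def}
F^n(\sigma(z))\in Q,\qquad \zeta(F^n(\sigma(z)))=P^n(z)
\end{equation}
whenever $z,\dots,P^{n-1}(z)\in D\setminus\{0\}$ and $P^n(z)\in D$.

Two ingredients of our constructions come from elsewhere. Updating two
registers in turn by a clock is a standard device of analog
computation~\cite{Branicky,CMC}, and alternate excitation~\cite{IKO} is
similar. Placing a singular fiber of the return map in the stable
manifold of an equilibrium is the mechanism of the geometric Lorenz
model. In the closest construction known to us, Bam\'on, Kiwi and
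Rivera-Letelier~\cite{BKR} use it to obtain five-dimensional flows that
reduce to $z\to(1-\kappa+\kappa|z|^{\nu})(z/|z|)^2+1$ with $\kappa<1$,
$\nu\le1$. These maps open the origin into a circle and are not
holomorphic. Their relation to the quadratic family, as maps of the
plane, is studied in~\cite{HKO}. The step that gives exactness here is a
compensation. A flow cannot erase a register completely, so the other
register is shifted by just the amount that cancels the remainder.

In section 2 the explicit system is constructed, and in section 3 its
analytic version. In section 4 we prove that no flow of lower dimension
realizes $P$ for any $\lambda\in M$. In section 5 we prove that the
smooth invertible maps and driven systems of the kind used
in~\cite{IK1,IKO} cannot be made exact by any choice of coupling.
Section 6 returns to coupled subsystems and synchronization.

\section{From complex quadratic map to autonomous flow}

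Let us take complex variables $x,y$ and a phase $\varphi\in\R/4\Z$. Let
$a(\varphi)\ge0$ be a $C^\infty$ function with support in $[1/4,3/4]$ and
integral 1, and put $a_j(\varphi)=a(\varphi-j)$, $j=0,1,2,3$. Let
$\chi(\varphi)$ be a $C^\infty$ function with values in $[0,1]$, equal to
1 on $[1/4,7/4]$ and to 0 on $[2,4]$. Fix $\gamma\ge10$ and consider the
system
\begin{equation}\label{sys}
\begin{aligned}
\dot x&=\tfrac12a_1\,\bar x y+\tfrac\pi2a_3\,y,\\
\dot y&=-\gamma a_0\,y+a_2\,(\lambda-x^2)-\tfrac\pi2a_3\,x,\\
\dot\varphi&=1-\chi+\chi\,|x|^2 .
\end{aligned}
\end{equation}
In the cross-section $\varphi=0$ we use the open set
$U=\{|y|<|x|+4\}$.

\begin{lemma}\label{ret}
For $(x,y)\in U$ with $x\ne0$ the return map is
\begin{equation}\label{F}
F(x,y)=(\lambda-x^2,\,-v),\qquad
v=x\sqrt{1+y\,x^{-2}e^{-\gamma/|x|^2}},
\end{equation}
with the principal value of the root. Here $|v|^2\le\frac32|x|^2$ and
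$|\partial v/\partial y|<1/10$. A trajectory starting with $x=0$ tends to
an equilibrium.
\end{lemma}

\begin{proof}
Start from $(x_0,y_0)\in U$, $x_0\ne0$. While $x\ne0$ we have
$\dot\varphi\ge\min(1,|x|^2)>0$. On the supports of $a_0$ and $a_1$ we
have $\dot\varphi=|x|^2$, and on $[2,4]$ we have $\dot\varphi=1$. A turn
consists of four stages.

\emph{Damping,} $0\le\varphi\le1$. Here $x=x_0$ and
$dy/d\varphi=-\gamma a_0y/|x_0|^2$, so $y$ becomes
$s=y_0e^{-\gamma/|x_0|^2}$. For all $u>0$,
\begin{equation}\label{max}
u^{-1}e^{-\gamma/u^2}\le(2e\gamma)^{-1/2},\qquad
u^{-2}e^{-\gamma/u^2}\le(e\gamma)^{-1}.
\end{equation}
Hence $|s|/|x_0|^2\le(2e\gamma)^{-1/2}+4/(e\gamma)<1/2$.

\emph{Compensation,} $1\le\varphi\le2$. Here $y=s$ and
$d(x^2)/d\varphi=a_1s$. So $|x|^2$ stays between $\frac12|x_0|^2$ and
$\frac32|x_0|^2$, the stage is completed, and $x$ becomes the number $v$
of~(\ref{F}), with $v^2=x_0^2+s$.

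\emph{Transfer,} $2\le\varphi\le3$. Here $x=v$, and $y$ becomes
\[
s+\lambda-v^2=\lambda-x_0^2 .
\]

\emph{Exchange,} $3\le\varphi\le4$. This is the rotation
$(x,y)\to(y,-x)$, which gives~(\ref{F}).

By~(\ref{max}),
$|\partial v/\partial y_0|=e^{-\gamma/|x_0|^2}/(2|v|)
\le(4e\gamma)^{-1/2}<1/10$.
If $x_0=0$, then $x$ and $y$ stay constant and $\varphi$ tends to the
first zero of $1-\chi$, which lies in $(0,1/4]$.
\end{proof}

\begin{theorem}\label{main}
System~(\ref{sys}) realizes $P$ for every $\lambda\in\C$. Moreover:
\begin{itemize}
\item[(a)] The forward trajectory of $(x,y,\varphi)=(\lambda,0,0)$ is
bounded if and only if $\lambda\in M$.
\item[(b)] For $\lambda\in M$, the forward trajectory of $(x,y)\in U$ is
bounded if and only if $x\in K$.
\item[(c)] For $|\lambda|\le4$, the closed trajectories that meet $U$ and
make $p$ turns correspond one-to-one to the cycles of $P$ of period $p$
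not containing $0$. If the cycle has multiplier $\mu$, the nontrivial
Floquet multipliers are $\mu,\bar\mu,\nu,\bar\nu$ with $|\nu|<10^{-p}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{ret}, condition~(\ref{def}) holds with
\begin{equation}\label{Q}
Q=\{|x|\le3,\ |y|\le4\},\qquad\sigma(z)=(z,0),\qquad\zeta=x .
\end{equation}
Let $|\lambda|\le4$. If $(x',y')=F(x,y)$, then
$|y'|^2\le2|\lambda-x'|$. So $F$ maps $U\setminus\{x=0\}$ into
\[
U'=\{|y|^2\le2(|x|+4)\}\subset U .
\]
Therefore the successive values of $x$ follow $P$ forever, unless one of
them is $0$. In that case the trajectory tends to an equilibrium. Each
turn lasts at least two time units, and during a turn $|x|$ and $|y|$ are
bounded in terms of their initial values. So the trajectory is bounded
exactly when the orbit of $x$ is bounded or hits $0$.

For $\lambda\in M$ all preimages of $0$ lie in $K$, which gives (b). If
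the orbit of $\lambda=P(0)$ hits $0$, it is periodic, which gives (a) for
$|\lambda|\le4$. If $|x|\ge|\lambda|>4$, then $|x'|\ge3|x|>|y'|$. So for
$|\lambda|>4$ the returns of $(\lambda,0)$ stay in $U$ and tend to
infinity. This completes (a).

Let $x$ belong to a cycle of period $p$ avoiding $0$. Then $F^p$ maps the
fiber of $U'$ over $x$, a closed disk, into itself with Lipschitz
constant less than $10^{-p}$. It has one fixed point there and no other
periodic points. Conversely, a periodic orbit of $F$ in $U$ lies in $U'$
and projects to such a cycle. The derivative of $F^p$ is block
triangular. Its diagonal blocks are multiplications by $\mu$ and by a
complex number $\nu$, since $v$ is holomorphic in $y$. This proves (c).
\end{proof}

The method is not restricted to quadratic maps. Let $f:\R^n\to\R^n$ be
smooth, with Jacobian matrix $f'$, determinant $\Delta$ and adjugate
$\operatorname{adj}f'$. In~(\ref{sys}) take $x,y\in\R^n$ and replace
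\[
\tfrac12\bar xy\ \text{ by }\ -\Delta(x)\operatorname{adj}f'(x)\,y,\qquad
\lambda-x^2\ \text{ by }\ f(x),\qquad
|x|^2\ \text{ by }\ \Delta(x)^2 .
\]
Fix $R$, and let $|x_0|\le R$, $|y_0|\le R+1$,
$\Delta_0=\Delta(x_0)\ne0$. Damping leaves $y=s$ with
$|s|\le(R+1)\Delta_0^2/(e\gamma)$. In the variable
$\tau=\int a_1\,d\varphi\in[0,1]$, compensation reads
$dx/d\tau=-f'(x)^{-1}s$. As long as $|x|\le R+1$ and
$\Delta^2\ge\Delta_0^2/2$, we have $|dx/d\tau|\le C/\gamma$ and
$|d(\Delta^2)/d\tau|\le C\Delta_0^2/\gamma$, where $C$ depends only on $f$
and $R$. For large $\gamma$ both conditions therefore hold up to
$\tau=1$, and the stage ends at a point $v$ with $f(v)=f(x_0)-s$. The
return map is $(x_0,y_0)\to(f(x_0),-v)$ with $|v|\le R+1$. Thus, on any
ball and off the critical set, every smooth map of $\R^n$ is iterated
exactly by a smooth flow of dimension $2n+1$.

\section{Analytic flow with a single saddle}

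System~(\ref{sys}) has non-analytic coefficients and degenerate
equilibria. Let us show that neither feature is essential. The set $Q$ is
again given by~(\ref{Q}).

\begin{theorem}\label{anal}
There is a family of vector fields, jointly real-analytic on an open set
of pairs $(q,\lambda)\in\R^5\times\C$, with the following properties for
all $|\lambda|\le3$. The field has exactly one equilibrium, with
eigenvalues $\frac12,\frac12,-1,-2,-2$. In analytic coordinates on an
analytic cross-section, the return map on $Q\setminus\{x=0\}$ is
\[
F(x,y)=(\lambda-x^2,\ g(x,y)),\qquad
|g|<4,\quad\|\partial g/\partial y\|<1/10 .
\]
Trajectories from $Q\cap\{x=0\}$ tend to the equilibrium. Up to their
first return, all trajectories from $Q$ stay in one compact subset of the
domain.
\end{theorem}

In particular, this flow realizes $P$, and $\lambda\in M$ exactly when
all returns of $(\lambda,0)$ lie in $Q$.

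\begin{proof}
\emph{Step 1: a piecewise analytic flow.} Let $\varphi\in\R/5\Z$, with
cross-section $\varphi=-2$, and let $b>0$ be small. We follow a point
$(x_0,y_0)\in Q$ through four stages. In all but the second,
$\dot\varphi=1$.

For $|y_0|<5$ and $-1<\tau<2$, the map
\[
v\mapsto v\sqrt{1-\tau b\,y_0\,\bar v^{\,2}(1+|v|^2)^{-2}}
\]
is uniformly $C^1$-close to the identity on $\C$, so it is a
real-analytic diffeomorphism. Let $v_\tau$ be the preimage of $x_0$. On
$-2\le\varphi\le-1$ put $\tau=\varphi+2$ and take the analytic field that
generates the isotopy $(x_0,y_0)\mapsto(v_\tau,b^\tau y_0)$. This stage
ends at $(v,by_0)$, where $v=v_1$. With $\rho=|v|^2$ we have
\begin{equation}\label{comp}
v^2-x_0^2=\frac{b\,y_0\,\rho^2}{(1+\rho)^2},\qquad
v=x_0(1+O(b)),\qquad
\|\partial v/\partial y_0\|=O(b|v|^3).
\end{equation}

On $-1\le\varphi\le1$ take
\[
\dot x=x/2,\qquad\dot y=-2y,\qquad\dot\varphi=2|x|^2-\varphi .
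\]
The origin is the only equilibrium and has the stated eigenvalues. The
solution is
\[
x=ve^{t/2},\qquad y=by_0e^{-2t},\qquad
\varphi=\rho e^t-(1+\rho)e^{-t}.
\]
If $x_0=0$, it tends to the origin. Otherwise $\varphi$ increases to 1,
which it reaches at $e^t=(1+\rho)/\rho$. By~(\ref{comp}), at that moment
\[
x=u:=v\sqrt{1+1/\rho},\qquad |u|^2=1+\rho,\qquad y=v^2-x_0^2 .
\]

On $1\le\varphi\le2$ take $\dot x=0$,
$\dot y=\lambda-x^2(1-|x|^{-2})$. Since $u^2(1-|u|^{-2})=v^2$, the
variable $y$ becomes $\lambda-x_0^2$. On $2\le\varphi\le3$ take
$\dot x=\pi y/2$, $\dot y=-\pi x/2$. The return map has the required form
with $g=-u$. For small $b$ the bounds on $g$ follow from~(\ref{comp}) and
$\|\partial u/\partial v\|=O(1/|v|)$.

\emph{Step 2: analytic structure.} Regard $\lambda$ as a conserved
coordinate. Let $\Gamma$ be the closure of the union of the trajectory
pieces just described, for $|\lambda|\le3$. It is compact, and $|x|\ge1$
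on its part with $1\le\varphi\le2$. So each of the four fields is
analytic near its part of $\Gamma$. At the points of $\Gamma$ on the
junctions $\varphi=-2,-1,1,2$, both adjacent fields $X^-$ and $X^+$ have
$\dot\varphi\ge1$.

Let $N$ be a small neighborhood of $\Gamma$, and let $\Phi^\pm_t$ be the
flows of $X^\pm$. For $w$ on a junction and small $t$ with $\pm t\ge0$,
give the point $\Phi^\pm_t(w)$ the coordinates $(w,t)$. Off the junctions
keep the original coordinates. All transition maps are analytic, so $N$
becomes a real-analytic manifold. On it the flow is generated by an
analytic field, equal to $\partial/\partial t$ near the junctions.

\emph{Step 3: embedding.} Given $\eta>0$, choose a smooth
$\theta:\R\to[0,1]$ with $\theta(\tau)=0$ for $\tau\le0$,
$\theta(\tau)=1$ for $\tau\ge1$, and $|\tau\theta'(\tau)|\le\eta$. This
is possible because $\int_0^1d\tau/\tau$ diverges. For
$0<\delta<t_0/2$ define a map $\iota$ from $N$ to the original space. In
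the collars $|t|<t_0$ put
\[
\iota(w,t)=(1-\theta(t/\delta))\,\Phi^-_t(w)
+\theta(t/\delta)\,\Phi^+_t(w),
\]
and let $\iota$ be the identity elsewhere. This map is smooth and
preserves $\lambda$. Since $\Phi^+_t-\Phi^-_t=O(t)$, we have, uniformly
in $\delta$,
\[
\partial_w\iota=\text{inclusion}+O(t_0),\qquad
\partial_t\iota=(1-\theta)X^-+\theta X^++O(\eta+t_0).
\]
The $\varphi$-components of $X^\pm$ are bounded below by a positive
constant. So for small $\eta,t_0$ these derivatives lie in a convex set
of invertible matrices. Hence, on a compact neighborhood of $\Gamma$, the
map $\iota$ is an immersion and is injective on each set of an open cover
independent of $\delta$. As $\delta\to0$ it tends uniformly to the
identity. It is therefore an embedding of that neighborhood for small
$\delta$.

A bounded part of $\C^2\times S^1$ embeds in $\R^5$ as a solid torus. We
obtain a smooth embedding in $\R^5\times\C$ that preserves $\lambda$. By
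Grauert's theorem~\cite{Grauert}, $N$ is analytically isomorphic to a
closed submanifold of a Euclidean space. By the Weierstrass theorem, the
five real components of our embedding can then be $C^1$-approximated on
compact sets by analytic functions. A close approximation, with the same
component $\lambda$, is an analytic embedding of a smaller neighborhood
of $\Gamma$. It carries the field on $N$ to the required family.
\end{proof}

\section{Flows of lower dimension}

Since $P$ acts on a plane, one might hope to manage with three or four
variables. The obstacle is the following form of the classical fact that
a solenoid does not embed in a surface (see~\cite{JWZ}).

\begin{lemma}\label{root}
Let $Y$ be a compact subset of a closed surface $S$. If a continuous map
$\alpha:Y\to S^1$ has a continuous root of order $2^j$ for every $j$,
then $\alpha=e^{i\psi}$ with a continuous real function $\psi$.
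\end{lemma}

\begin{proof}
The continuous maps $Y\to S^1$, modulo those of the form $e^{i\psi}$,
form the \v Cech group $H^1(Y;\Z)$, which is torsion-free. Consider the
exact sequence
\[
H^1(S;\Z)\to H^1(Y;\Z)\to H^2_c(S\setminus Y;\Z).
\]
The last group is a direct sum of copies of $\Z$ and $\Z/2$, one for each
component of $S\setminus Y$. The image $G$ of the first map is finitely
generated and torsion-free, hence free.

Write $[\alpha]=2^j\beta_j$. The image of $[\alpha]$ in the direct sum is
divisible by all powers of 2, so it is zero. The image of $\beta_j$ is
then a torsion element, and $2\beta_j\in G$. Thus
$[\alpha]\in2^{j-1}G$ for all $j$, and $[\alpha]=0$.
\end{proof}

\begin{theorem}\label{dim}
If $\lambda\in M$, no flow of dimension less than five realizes $P$.
\end{theorem}

\begin{proof}
Suppose that~(\ref{def}) holds with $\dim\Sigma\le3$. We use only that
$F$ is continuous and injective and that $Q$ lies in a smooth 3-manifold.
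The latter can be arranged by multiplying $\Sigma$ by a Euclidean space.

As $\lambda\in M$, the B\"ottcher function $B$ maps $\C\setminus K$
conformally onto the exterior of the unit disk, and $B\circ P=B^2$. Also
$0\in K\subset\{|z|\le2\}$. Choose $1<r_0<r_1$ close to 1. The annuli
\[
A_n=\{z:\ r_0\le|B(z)|^{2^n}\le r_1\}
\]
then lie in $D\setminus\{0\}$, and $P(A_{n+1})=A_n$.

Let $L_j$ be the set of all limit points of sequences
$F^{n-j}(\sigma(z_n))$ with $z_n\in A_n$, $n\to\infty$. It is a compact
subset of $Q\cap\zeta^{-1}(A_j)$, where $F$ is defined. Passing to
subsequences gives $F(L_{j+1})=L_j$. So $F^j:L_j\to L_0$ is a continuous
bijection, hence a homeomorphism. On $Q_0=Q\cap\zeta^{-1}(A_0)$ put
$\alpha=B(\zeta)/|B(\zeta)|$. On $L_0$ we have
$B\circ\zeta=(B\circ\zeta\circ F^{-j})^{2^j}$. Thus $\alpha|_{L_0}$ has
continuous roots of all orders $2^j$.

The parts of $Q_0$ over the inner and outer boundaries of $A_0$ are
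disjoint compact sets. Take a smooth compactly supported function $h$ on
the 3-manifold, equal to 0 on the first and to 1 on the second. For a
regular value $c\in(0,1)$, the level $S=\{h=c\}$ is a closed surface. By
Lemma~\ref{root}, $\alpha$ has a continuous argument on $L_0\cap S$, and
hence on a neighborhood of this set in $Q_0$.

Put $G_n=F^n\circ\sigma:A_n\to Q_0$. By the definition of $L_0$, for
large $n$ the set $G_n(A_n)\cap S$ lies in that neighborhood. So
$\alpha\circ G_n=(B/|B|)^{2^n}$ equals $e^{i\psi}$ on the closed set
$\{h\circ G_n=c\}$, with $\psi$ continuous. Extend $\psi$ continuously to
$A_n$. The map equal to $(B/|B|)^{2^n}$ where $h\circ G_n\le c$, and to
$e^{i\psi}$ where $h\circ G_n\ge c$, is continuous from $A_n$ to $S^1$.
It has degree $2^n$ on the inner boundary and degree 0 on the outer one.
This is impossible.
\end{proof}

\section{Invertible maps and driven oscillators}

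In both of our flows a turn takes a long time when $x$ is near the
critical point. In a periodically driven system all turns take the same
time. Let us show that this difference is decisive. We call $\lambda$
\emph{typical} if the orbit of $0$ is a dense subset of $J$ and the
Hausdorff dimension $\dim_HJ$ equals 2.

\begin{lemma}
Typical parameters form a residual, hence dense, subset of $\partial M$.
\end{lemma}

\begin{proof}
Shishikura~\cite{Shishikura} proved that $\dim_HJ=2$ on a residual subset
of $\partial M$. For the other condition we recall the standard argument.
Let $W$ be an open disk with rational center and radius. The set $E_W$ of
those $\lambda\in\partial M$ for which the orbit of $0$ enters $W$ is
open in $\partial M$.

Suppose that $J$ meets $W$ at $\lambda_0\in\partial M$. Then $W$ contains
a point of a repelling cycle of period at least 3, and this cycle moves
holomorphically with $\lambda$. The functions $\lambda\mapsto P^n(0)$ do
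not form a normal family near $\lambda_0$. By Montel's theorem, the orbit
of $0$ lands on the cycle for some $\lambda$ arbitrarily close to
$\lambda_0$. These Misiurewicz parameters lie in $\partial M$, so
$\lambda_0\in\overline{E_W}$.

Thus, outside the meager set $\bigcup_W(\overline{E_W}\setminus E_W)$,
the closure of the orbit of $0$ contains $J$. Then $0\in J$, since by the
classification of Fatou components an orbit outside $J$ has only finitely
many limit points in $J$.
\end{proof}

\begin{theorem}\label{nogo}
Let $\lambda$ be typical and let $r\ge1$ be an integer. On a manifold of
dimension $m$, let $F$ be a $C^r$ local diffeomorphism defined on an open
set, and let $\zeta$ be a complex-valued $C^r$ function. Suppose that some
orbit $q_n=F^n(q_0)$ stays in a compact subset of the domain of $F$, and
that
\begin{equation}\label{asym}
\zeta(q_n)-P^n(\lambda)\to0\qquad(n\to\infty).
\end{equation}
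Then $m\ge2r$.
\end{theorem}

\begin{proof}
\emph{Step 1: a recurrent point over the critical point.} The limit set
$\omega(q_0)$ is compact and forward invariant. By~(\ref{asym}), we have
$\zeta\circ F=P\circ\zeta$ on it. Also $\zeta(\omega(q_0))=J$, because
$J$ has no isolated points. By compactness and Zorn's lemma, there is a
set $\Omega$ that is minimal among the compact forward invariant subsets
of $\omega(q_0)$ projecting onto $J$.

If $q\in\Omega$ and the orbit of $\zeta(q)$ is dense in $J$, then
$\omega(q)$ projects onto $J$, so $\omega(q)=\Omega$. In particular,
there is $p\in\Omega$ with $\zeta(p)=0$ and $\omega(p)=\Omega$.

\emph{Step 2: the observable is critical.} Let $k\le m$ be the least
dimension of an embedded $C^r$ submanifold that contains a neighborhood
of $p$ in $\Omega$. Choose such a submanifold $S$, and a relatively open
set $V\subset\Omega$ with $p\in V\subset S$.

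Let $n\ge1$ be such that $p_n=F^n(p)\in V$. Pull back a piece of $S$
around $p_n$ by the local inverse of $F^n$. We obtain a $k$-dimensional
$C^r$ submanifold $S'$ through $p$. It also contains a neighborhood of
$p$ in $\Omega$, because $F^n(\Omega)\subset\Omega$. The function
\[
H=\zeta\circ F^n-P^n\circ\zeta
\]
vanishes on $\Omega$. Its differential must vanish on $T_pS'$. Otherwise,
near $p$, the zeros of $\operatorname{Re}H$ or of $\operatorname{Im}H$ in
$S'$ would form a $C^r$ submanifold of dimension $k-1$, contrary to the
choice of $k$.

Now $d(P^n\circ\zeta)=0$ at $p$, since $(P^n)'(0)=0$. Hence
$d(\zeta\circ F^n)$ vanishes on $T_pS'$, that is, $d\zeta$ vanishes on
$T_{p_n}S$. These points $p_n$ are dense in $V$. By continuity,
\[
d(\zeta|_S)=0\quad\text{at every point of }V.
\]

\emph{Step 3: counting dimensions.} By the Sard--Federer
theorem~\cite[3.4.3]{Federer}, a $C^r$ map on a $k$-dimensional manifold
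sends the set where its differential vanishes to a set of Hausdorff
dimension at most $k/r$. So $\dim_H\zeta(V)\le m/r$.

Let $V'\subset V$ be a compact neighborhood of $p$ in $\Omega$. The
points of $J$ with dense orbits form a dense $G_\delta$ subset of $J$. By
Step 1, each of them is mapped into $\zeta(V')$ by some iterate of $P$.
By Baire's theorem, one of the closed sets $P^{-n}(\zeta(V'))$ contains a
nonempty relatively open subset of $J$. All sufficiently high iterates of
$P$ map this subset onto $J$. So $J=P^l(\zeta(V'))$ for some $l$, and
\[
2=\dim_HJ\le\dim_H\zeta(V')\le m/r .\qedhere
\]
\end{proof}

\begin{corollary}
Let $\lambda$ be typical.
\begin{itemize}
\item[(a)] No bounded trajectory of a $C^\infty$ diffeomorphism or
periodically driven system in any $\R^m$ yields the sequence
$P^n(\lambda)$ as the stroboscopic values of a $C^\infty$ observable,
even with an error tending to zero.
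\item[(b)] Let a flow realize $P$, with the field, the cross-section and
$\zeta$ of class $C^\infty$. If the trajectory of $\sigma(\lambda)$ stays
in a compact set, then its return times are unbounded.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), apply Theorem~\ref{nogo} with $r>m/2$ to the given map or to the
stroboscopic map. In (b), the orbit of $\lambda$ stays in
$D\setminus\{0\}$, so~(\ref{asym}) holds with zero error. The return
times are bounded away from zero by transversality. If they were also
bounded above, every limit point of the returns would itself return to
the closed set $\Sigma$. The orbit would then have compact closure in the
domain of $F$, contrary to Theorem~\ref{nogo}.
\end{proof}

Part (a) covers the coupled H\'enon maps and oscillators
of~\cite{IK1,IKO}, and every smooth invertible modification of them with
finitely many extra variables. It agrees with the observations in those
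papers, which concern sets similar to $M$ and $J$.

\section{Coupled subsystems and the domain of synchronization}

Let us pass to the real variables of~\cite{IK1}, namely
$x_{1,2}=\operatorname{Re}x\pm\operatorname{Im}x$, and likewise for $y$
and $\lambda$. For $\{j,k\}=\{1,2\}$, system~(\ref{sys}) becomes
\begin{equation}\label{real}
\begin{aligned}
\dot x_j&=\tfrac12a_1\left[x_jy_j-\tfrac12(x_j-x_k)(y_j+y_k)\right]
+\tfrac\pi2a_3y_j,\\
\dot y_j&=-\gamma a_0y_j
+a_2\left[\lambda_j-x_j^2+\tfrac12(x_j-x_k)^2\right]-\tfrac\pi2a_3x_j,\\
\dot\varphi&=1-\chi+\tfrac12\chi\,(x_1^2+x_2^2).
\end{aligned}
\end{equation}
These are two real subsystems of the same form, with a symmetric coupling
and a common internal phase. By Lemma~\ref{ret}, the return map acts on
$(x_1,x_2)$ as
\[
x_j\to\lambda_j-x_j^2+\tfrac12(x_j-x_k)^2 .
\]
This is precisely the pair of coupled logistic maps of~\cite{IK1} with
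coupling parameter $1/2$.

The stable periodic regimes of~(\ref{real}) are states of generalized
partial synchronization in the sense of~\cite{IK1}, and
Theorem~\ref{main}(c) determines them completely. For $|\lambda|\le4$, an
exponentially stable limit cycle with $p$ turns passes through $U$
exactly when $\lambda$ lies in a hyperbolic component of period $p$ and
is not its center. It is the only such cycle, since $P$ has at most one
attracting cycle.

If $\lambda_1=\lambda_2$, the attracting cycle of $P$ is real, because it
attracts the real orbit of $0$. Its lift is real by uniqueness and the
symmetry of~(\ref{sys}) under conjugation, so the synchronization is
full. If $\lambda_1\ne\lambda_2$, the cycle cannot lie on the diagonal
$x_1=x_2$. Stability is lost on the boundaries of the hyperbolic
components. Every period-multiplication bifurcation occurs at the same
value of $\lambda$ as for~(\ref{map}).

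\section{Conclusion}

The complex quadratic family has been realized exactly by an explicit
smooth autonomous flow and by a real-analytic one. In place of sets
resembling the Mandelbrot and Julia sets, one obtains these sets
themselves. The dimension of the flows, five, is the least possible.
Their slowing down near the critical point reflects a general
restriction: at typical points of $\partial M$, a bounded smooth
realization must have unbounded return times.

The limits of the result should be noted. At the center of each
hyperbolic component the cycle through $0$ has no closed counterpart,
since the trajectory ends at an equilibrium. Exactness requires a precise
form of the coupling, as do the Cauchy--Riemann conditions in~\cite{IK1}.
We do not know whether a polynomial vector field can give an exact
realization, or whether driven systems of finite smoothness can attain
the bound $m\ge2r$.

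\end{document}
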